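# Tilting modules over commutative rings are tensor products of 1-tilting modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrbek and Šťovíček classified the $n$-tilting *classes* over a commutative ring. We determine the *modules*: up to equivalence, every $n$-tilting module is a tensor product of $n$ explicit 1-tilting modules. More generally, bounded silting complexes are closed under the derived tensor product, and their classification is an isomorphism of monoids. We give a criterion for silting in terms of residue fields, and deduce faithfully flat descent for tilting modules over all commutative rings. The construction also produces every unbounded silting object of finite type. Over a noetherian ring we show that there are no other silting objects.

## 1. Introduction

### Notation

Let $R$ be a commutative ring and $\mathsf D=\mathsf D(R)$ its derived category. Grading is homological: $\mathsf D_{\ge n}$ consists of the complexes with $H_i=0$ for $i<n$. The symbol $\otimes$ denotes the derived tensor product and $\otimes_R$ the ordinary one. We put $M^*=\operatorname{RHom}(M,R)$ and $M^+=\operatorname{RHom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. The residue field at a prime $\mathfrak p$ is $k(\mathfrak p)$.

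For a finite, possibly empty, sequence $\mathbf x$ in $R$, let $K(\mathbf x)\in\mathsf D_{\ge0}$ be its Koszul complex. A *Thomason set* is a union of closed sets $V(\mathbf x)$. A *Thomason function* is a map $\varphi\colon\operatorname{Spec}R\to\mathbb Z$ such that every set $X_n=\{\varphi\ge n\}$ is Thomason. For such a function put
$$\mathcal U_\varphi=\{M\in\mathsf D: K(\mathbf x)\otimes M\in\mathsf D_{\ge n}\text{ whenever }V(\mathbf x)\subseteq X_n\}.$$

Write $T^{\perp_{>0}}=\{M:\operatorname{RHom}(T,M)\in\mathsf D_{\ge0}\}$. An object $T$ *generates* if $\operatorname{RHom}(T,Y)=0$ implies $Y=0$. We use the same word for classes of objects.

An object $T$ is *silting* if it generates and $T^{\perp_{>0}}$ contains $T$ and is closed under coproducts [PV, Prop. 4.13]. Two silting objects are *equivalent* if they have the same class $T^{\perp_{>0}}$, or equivalently the same $\operatorname{Add}T$. A silting object is *bounded* if it is isomorphic to a bounded complex of projectives. It is *of finite type* if $T^{\perp_{>0}}=\mathcal C^{\perp_{>0}}$ for a set $\mathcal C$ of perfect complexes.

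Bounded silting objects are of finite type [MV, Thm. 3.6]. The $n$-tilting modules are the silting objects that are modules of projective dimension at most $n$ [We].

For silting $T$, the fibre $T\otimes k(\mathfrak p)$ is nonzero and concentrated in one degree (Lemma 2.4). We call that degree $\varphi_T(\mathfrak p)$.

### Previous results

**Classes.** Call a chain $X_1\supseteq\dots\supseteq X_n$ of Thomason sets *admissible* if $\operatorname{Ext}^j_R(R/(\mathbf x),R)=0$ whenever $V(\mathbf x)\subseteq X_i$ and $j<i$. The main theorem of Hrbek and Šťovíček [HS, Thm. 6.2], extending [APST], says that these chains parametrize the $n$-tilting classes, via
$$\mathcal T(X_\bullet)=\{M:\operatorname{Tor}_j^R(R/(\mathbf x),M)=0\text{ whenever }V(\mathbf x)\subseteq X_i,\ j<i\}.$$
Our indices differ from theirs by one. By later work [H20, AH21], the bounded silting classes are the $\mathcal U_\varphi$ with $\varphi$ bounded. For noetherian $R$, [AH21] also classifies the unbounded silting classes that are of finite type.

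**Objects.** These theorems obtain tilting and silting objects from abstract approximation arguments. The construction in [HS, §8] gives the dual *co*tilting modules.

Explicit objects are known for $n=1$ and for two-term complexes [FS, H16, AH17]. Beyond that, the constructions I know require $R$ to be noetherian and treat special $\varphi$; see [AHT], [PT], and above all [HNS], which covers strictly increasing $\varphi$.

**Descent.** Being tilting is Zariski local [HST]. Faithfully flat descent is known for $n\le1$ [RG, HST]. For all $n$ it is known under hypotheses on $R$, for instance $R$ noetherian or $|R|<\aleph_\omega$ [BHM]. The general case is left open in [BHM]. The silting descent theorem in [BMM] assumes that the object is compact.

### New results

We start from the known two-term construction of Fuchs–Salce type [FS, H16, AH17]. Write a Thomason set as $X=\bigcup_{\mathbf x\in G}V(\mathbf x)$, taking $G=\emptyset$ if $X=\emptyset$. Let $F$ be the free associative $R$-algebra with one variable $t_{\mathbf x,i}$ for each entry $x_i$ of each $\mathbf x\in G$. Define a complex in degrees $1$ and $0$ by
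$$\Delta_G=\big(F^{(G)}\to F\big),\qquad (f_{\mathbf x})\mapsto\sum_{\mathbf x} f_{\mathbf x}\Big(1-\sum_i x_i\,t_{\mathbf x,i}\Big).$$
It contains $R=R\cdot1$ as a subcomplex. Put $\Theta_G=\Delta_G\oplus\Delta_G/R$, with unit map $R\to\Delta_G\subseteq\Theta_G$.

A Thomason function $\varphi$ has a lower bound $a$ (see §2). Choose a set $G_n$ as above for each $X_n$, and define
$$\boxed{\,T_\varphi=\Big(\bigotimes_{n>a}\Theta_{G_n}\Big)[a].\,}$$
The infinite tensor product is the union of the finite ones along the unit maps. If $\varphi$ is bounded, almost all factors equal $R$.

**Theorem A.** *Let $R$ be any commutative ring.*

1. *If $\varphi$ is a bounded Thomason function, then $T_\varphi$ is a bounded silting object with class $\mathcal U_\varphi$.*
2. *If $T$ is a silting object of finite type, bounded or not, then $\varphi_T$ is Thomason and $T$ is equivalent to $T_{\varphi_T}$.*
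3. *If $T,T'$ are silting of finite type, then so is $T\otimes T'$, and $\varphi_{T\otimes T'}=\varphi_T+\varphi_{T'}$.*

*Thus $T\mapsto\varphi_T$ is an isomorphism from the monoid of equivalence classes of bounded silting objects under $\otimes$ to the additive monoid of bounded Thomason functions. Its inverse is $\varphi\mapsto T_\varphi$.*

**Theorem B.** *Let $X_1\supseteq\dots\supseteq X_n$ be admissible and put $M_i=H_0(\Theta_{G_i})$. Each $M_i$ is 1-tilting, and*
$$M_1\otimes_R\dots\otimes_RM_n$$
*is an $n$-tilting module with tilting class $\mathcal T(X_\bullet)$ and free resolution $\Theta_{G_1}\otimes_R\dots\otimes_R\Theta_{G_n}$. Every $n$-tilting module is equivalent to one of these.*

*Moreover, if $T,T'$ are tilting modules with $\operatorname{Tor}_i^R(T,T')=0$ for all $i>0$, then $T\otimes_RT'$ is tilting.*

For example, let $x_1,\dots,x_d$ be a regular sequence. Put
$$F=R\langle t_1,\dots,t_d\rangle,\qquad \delta=F\big/F\big(1-\textstyle\sum x_it_i\big),\qquad M=\delta\oplus\delta/R.$$
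For each $n\le d$, the $n$-th tensor power of $M$ is a countably generated $n$-tilting module. Its class is defined by the vanishing of $\operatorname{Tor}^R_j(R/(\mathbf x),-)$ for $j<n$.

**Theorem C.** *Let $R$ be any commutative ring.*

1. *Let $T$ be silting of finite type and $T'\in\operatorname{Add}T$. Then $T'$ is silting if and only if $T'\otimes k(\mathfrak p)\neq0$ for all $\mathfrak p$.*
2. *Let $R\to R'$ be a faithfully flat map of commutative rings. An object $T\in\mathsf D(R)$ is bounded silting, respectively an $n$-tilting module, if and only if $T\otimes R'$ is so over $R'$.*

**Theorem D.**

1. *A silting object $T$ is of finite type if and only if $\operatorname{pd}_{R_\mathfrak p}T_\mathfrak p<\infty$ for all $\mathfrak p$.*
2. *If all $R_\mathfrak p$ are noetherian, every silting object is of finite type.*
3. *If $R$ is noetherian or $|R|<\aleph_\omega$, then $T_\varphi$ is silting for every Thomason function $\varphi$.*

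*In particular, for noetherian $R$, the objects $T_\varphi$ with $\varphi\colon\operatorname{Spec}R\to\mathbb Z$ order-preserving form a complete irredundant list of all silting objects up to equivalence.*

I do not know whether the hypotheses in D(2) and D(3) can be removed. For noetherian $R$, the existence of *some* silting object for each $\varphi$ is due to [AH21].

The two main new ingredients are the multiplicativity in Lemma 2.2 and the Nakayama-type Proposition 3.2.

## 2. Two multiplicative classes

We regard $\mathsf D$ as a stable $\infty$-category, so colimits are homotopy colimits. A *preaisle* is a class closed under coproducts, extensions and $[1]$. It is then closed under all colimits, under summands, and under tensoring with objects of $\mathsf D_{\ge0}$. Let $\langle\mathcal C\rangle$ denote the smallest preaisle containing $\mathcal C$. We use three facts.

* **(F1)** [AJS] For any $T,Y\in\mathsf D$ there is a triangle $Y'\to Y\to Y''$ with $Y'\in\langle T\rangle$ and $\operatorname{RHom}(T,Y'')\in\mathsf D_{\le-1}$.
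* **(F2)** [H20] For any set $\mathcal C$ of perfect complexes there is a decreasing sequence $(X_n)_{n\in\mathbb Z}$ of Thomason sets with $\langle\mathcal C\rangle=\langle K(\mathbf x)[-n]:V(\mathbf x)\subseteq X_n\rangle$.
* **(F3)** If $V(\mathfrak a)\subseteq\bigcup_iV(\mathbf x_i)$ for an ideal $\mathfrak a$, then there is a finite sequence $\mathbf y$ in $\mathfrak a$ such that finitely many $V(\mathbf x_i)$ cover $V(\mathbf y)$.

Fact (F3) is the compactness of the constructible topology. With $\mathfrak a=0$ it shows that Thomason functions are bounded below. They are also clearly order-preserving.

For a Thomason function $\varphi$, let
$$\mathcal S_\varphi=\{K(\mathbf x)^*[n]:V(\mathbf x)\subseteq X_n\}.$$
This set is closed under $[-1]$, and $\mathcal U_\varphi=\mathcal S_\varphi^{\perp_{>0}}$. Define
$$\mathcal W_\varphi=\{A:\operatorname{RHom}(A,M)\in\mathsf D_{\ge0}\text{ for all }M\in\mathcal U_\varphi\},\qquad\mathcal P_\varphi=\mathcal W_\varphi\cap\mathcal U_\varphi.$$

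The class $\mathcal U_\varphi$ is a preaisle. The class $\mathcal W_\varphi$ contains $\mathcal S_\varphi$ and is closed under coproducts, summands, extensions and $[-1]$. By Eklof's lemma, it also contains the colimit of any continuous well-ordered chain that starts at $0$ and has successive cones in $\mathcal W_\varphi$.

If $\psi\le\varphi$, then $\mathcal U_\varphi\subseteq\mathcal U_\psi$ and $\mathcal W_\psi\subseteq\mathcal W_\varphi$. For a constant function $a$ we have $\mathcal U_a=\mathsf D_{\ge a}$.

**Lemma 2.1.** *Let $X=\bigcup_iV(\mathbf x_i)$ and suppose $K(\mathbf x_i)\otimes M\in\mathsf D_{\ge n}$ for all $i$. Then $L\otimes M\in\mathsf D_{\ge n}$ for every module $L$ supported in $X$, and $K(\mathbf y)\otimes M\in\mathsf D_{\ge n}$ whenever $V(\mathbf y)\subseteq X$.*

*Proof.* If $\mathbf x_i$ kills $L$, then $L$ is a summand of $L\otimes K(\mathbf x_i)$, and the claim follows. By (F3), a finitely generated module supported in $X$ is killed by a finite product of the ideals $(\mathbf x_i)$. So it has a finite filtration by modules of the first kind. Directed unions give the general case.

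Finally, $K(\mathbf y)$ is a finite extension of the objects $H_j(K(\mathbf y))[j]$ with $j\ge0$, and these homology modules are supported in $V(\mathbf y)$. ∎

So membership in $\mathcal U_\varphi$ can be tested, for each $n$, on any family of sequences whose closed sets have union $X_n$. In particular, let $R\to R'$ be a map of commutative rings and let $\varphi'$ be the pullback of $\varphi$ to $\operatorname{Spec}R'$. Then
$$M\in\mathcal U_{\varphi'}\iff M\in\mathcal U_\varphi\qquad\text{for }M\in\mathsf D(R').\tag{1}$$

**Lemma 2.2.** *If $\varphi,\psi$ are Thomason functions, so is $\varphi+\psi$, and*
$$\mathcal U_\varphi\otimes\mathcal U_\psi\subseteq\mathcal U_{\varphi+\psi},\qquad\mathcal W_\varphi\otimes\mathcal W_\psi\subseteq\mathcal W_{\varphi+\psi}.$$

*Proof.* The set $\{\varphi+\psi\ge n\}$ is the union of the sets $V(\mathbf x,\mathbf y)$ with $V(\mathbf x)\subseteq\{\varphi\ge i\}$, $V(\mathbf y)\subseteq\{\psi\ge j\}$ and $i+j=n$. For $M\in\mathcal U_\varphi$ and $N\in\mathcal U_\psi$,
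$$K(\mathbf x,\mathbf y)\otimes M\otimes N\cong(K(\mathbf x)\otimes M)\otimes(K(\mathbf y)\otimes N)\in\mathsf D_{\ge n}.$$
Lemma 2.1 gives the first inclusion.

Now let $A\in\mathcal W_\varphi$, $B\in\mathcal W_\psi$ and $M\in\mathcal U_{\varphi+\psi}$. Since $\mathcal S_\varphi\otimes\mathcal S_\psi\subseteq\mathcal S_{\varphi+\psi}$, we have $\operatorname{RHom}(C,M)\in\mathcal U_\varphi$ for all $C\in\mathcal S_\psi$. Hence $\operatorname{RHom}(A\otimes C,M)\in\mathsf D_{\ge0}$ for all such $C$. This says that $\operatorname{RHom}(A,M)\in\mathcal U_\psi$. Therefore $\operatorname{RHom}(A\otimes B,M)\in\mathsf D_{\ge0}$. ∎

**Lemma 2.3.** *Let $T\in\mathcal P_\varphi$. Then $T_\mathfrak p$ is isomorphic to a bounded complex of projective $R_\mathfrak p$-modules in degrees $\le\varphi(\mathfrak p)$. The fibre $T\otimes k(\mathfrak p)$ has no homology outside degree $\varphi(\mathfrak p)$.*

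*Proof.* If $V(\mathbf x)\subseteq X_n$ and $n>\varphi(\mathfrak p)$, then $K(\mathbf x)_\mathfrak p=0$. Hence $L[\varphi(\mathfrak p)]\in\mathcal U_\varphi$ for every $R_\mathfrak p$-module $L$. Thus $\operatorname{Hom}(T_\mathfrak p,L[j])=0$ for $j>\varphi(\mathfrak p)$. Since $T$ is homologically bounded below, the first claim follows.

It implies $T\otimes k(\mathfrak p)\in\mathsf D_{\le\varphi(\mathfrak p)}$. Lemma 2.1 gives the opposite bound. ∎

The next lemma is known [BHM, AH21]. We include its short proof.

**Lemma 2.4.** *Let $T$ be silting.*

1. *For any commutative $R$-algebra $R'$, the object $T\otimes R'$ is silting over $R'$, with class $\{M\in\mathsf D(R'):M\in T^{\perp_{>0}}\}$.*
2. *Each $T\otimes k(\mathfrak p)$ is nonzero and concentrated in one degree $\varphi_T(\mathfrak p)$. We have $k(\mathfrak p)[j]\in T^{\perp_{>0}}$ if and only if $j\ge\varphi_T(\mathfrak p)$.*
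3. *If $T$ is of finite type, then $\varphi_T$ is Thomason and $T^{\perp_{>0}}=\mathcal U_{\varphi_T}$. In particular $T\in\mathcal P_{\varphi_T}$.*

*Proof.* The preaisle $T^{\perp_{>0}}$ contains $T\otimes R'$, so (1) follows by adjunction. For (2), take $R'=k(\mathfrak p)$. A silting complex over a field is a nonzero vector space in one degree.

For (3), let $T^{\perp_{>0}}=\mathcal C^{\perp_{>0}}$ and apply (F2) to $\mathcal C^*$. For fixed $M$, the class $\{A:A\otimes M\in\mathsf D_{\ge0}\}$ is a preaisle. So $M\in T^{\perp_{>0}}$ if and only if $K(\mathbf x)\otimes M\in\mathsf D_{\ge n}$ whenever $V(\mathbf x)\subseteq X_n$. Testing on $M=k(\mathfrak p)[j]$ shows that $X_n=\{\varphi_T\ge n\}$. ∎

## 3. The fibre criterion

The following lemma is a derived form of the strict Mittag-Leffler condition studied in [AHe].

**Lemma 3.1.** *Let $A\in\mathcal W_\varphi$.*

1. *$A$ is a summand of the colimit of a sequence $0=A_0\to A_1\to\cdots$ whose successive cones are coproducts of objects of $\mathcal S_\varphi$.*
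2. *For $N\in\mathcal U_\varphi$, the evaluation map $\theta_A\colon H_0(A\otimes N^+)\to\operatorname{Hom}(A,N)^+$ is injective.*

*Proof.* (1) This is the small object argument. Put $Y_0=A$. Let $B_i\to Y_i$ be the sum of all maps to $Y_i$ from objects of $\mathcal S_\varphi$, and let $Y_{i+1}$ be its cone.

By compactness, $Y=\operatorname{colim}Y_i$ receives no nonzero map from $\mathcal S_\varphi$. So $Y\in\mathcal U_\varphi[1]$, and the map $A\to Y$ is zero. Thus $A$ is a summand of its fibre. That fibre is the colimit of the objects $A_i=\operatorname{fib}(A\to Y_i)$, whose successive cones are the $B_i$.

(2) The map $\theta$ is bijective on perfect complexes. It is injective on their coproducts, because $\bigoplus L_i^+\to(\prod L_i)^+$ is injective for any abelian groups $L_i$.

Consider a triangle $A'\to A\to A''$ with $A''\in\mathcal W_\varphi$. Then $\operatorname{Hom}(A,N)\to\operatorname{Hom}(A',N)$ is onto, so
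$$\operatorname{Hom}(A',N)^+\to\operatorname{Hom}(A,N)^+\quad\text{is injective.}\tag{2}$$
If $\theta_{A'}$ and $\theta_{A''}$ are injective, a diagram chase using (2) shows that $\theta_A$ is injective. Hence every $\theta_{A_i}$ is injective.

Put $A_\infty=\operatorname{colim}A_i$. Every element of $H_0(A_\infty\otimes N^+)$ comes from some $A_i$. The cone of $A_i\to A_\infty$ lies in $\mathcal W_\varphi$, so (2) applies to this map. Thus $\theta_{A_\infty}$ is injective, and injectivity passes to summands. ∎

**Proposition 3.2.** *Let $T\in\mathcal P_\varphi$ have all fibres $T\otimes k(\mathfrak p)$ nonzero. If $N\in\mathcal U_\varphi$ and $\operatorname{Hom}(T,N)=0$, then $N\in\mathcal U_\varphi[1]$.*

*Proof.* Suppose not. Then there are $n$ and $\mathbf x$ with $V(\mathbf x)\subseteq X_n$ such that $N'=K(\mathbf x)\otimes N$ has $H_n(N')\ne0$. We have $N'\in\mathcal U_\varphi\cap\mathsf D_{\ge n}$ and
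$$\operatorname{RHom}(T,N')\cong K(\mathbf x)\otimes\operatorname{RHom}(T,N)\in\mathsf D_{\ge1}.$$
Put $Z=(N')^+\in\mathsf D_{\le-n}$. Lemma 3.1 gives
$$H_0(T\otimes Z)=0.\tag{3}$$

The module $H=H_{-n}(Z)=H_n(N')^+$ is nonzero and killed by $\mathbf x$. Choose $0\ne h\in H$. Then $V(\operatorname{Ann}h)\subseteq X_n$.

We claim that $V(\operatorname{Ann}h)\not\subseteq X_{n+1}$. Otherwise (F3) gives a sequence $\mathbf y$ killing $h$ with $V(\mathbf y)\subseteq X_{n+1}$. Then $h$ is a nonzero character of
$$H_n(N')/(\mathbf y)H_n(N')=H_n(K(\mathbf y)\otimes N').$$
But this group vanishes, since $N'\in\mathcal U_\varphi$. This proves the claim. Hence there is a prime $\mathfrak p\in V(\mathbf x)$ with $\varphi(\mathfrak p)=n$ and $H_\mathfrak p\ne0$.

The cone of $H_\mathfrak p[-n]\to Z_\mathfrak p$ lies in $\mathsf D_{\le-n-1}$. By Lemma 2.3, its tensor product with $T$ lies in $\mathsf D_{\le-1}$. Therefore (3) gives
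$$H_n(T\otimes H_\mathfrak p)\cong H_0(T\otimes Z)_\mathfrak p=0.\tag{4}$$

Consider the local ring $B=R_\mathfrak p/(\mathbf x)$. By Lemmas 2.1 and 2.3, $T\otimes L$ is concentrated in degree $n$ for every $B$-module $L$. So $L\mapsto H_n(T\otimes L)$ is an exact functor on $B$-modules. By hypothesis it does not vanish on $k(\mathfrak p)$. The nonzero $B$-module $H_\mathfrak p$ has $k(\mathfrak p)$ as a subquotient, which contradicts (4). ∎

**Theorem 3.3.** *Let $T\in\mathcal P_\varphi$ have all fibres nonzero. Then $\langle T\rangle=\mathcal U_\varphi$. If $\mathcal U_\varphi$ generates, then $T$ is silting with $T^{\perp_{>0}}=\mathcal U_\varphi$ and $\varphi_T=\varphi$. The class $\mathcal U_\varphi$ generates whenever $\varphi$ is bounded.*

*Proof.* We have $\langle T\rangle\subseteq\mathcal U_\varphi\subseteq T^{\perp_{>0}}$. For $Y\in T^{\perp_{>0}}$, take the triangle $Y'\to Y\to Y''$ of (F1). The cone $Y''$ lies in $T^{\perp_{>0}}$, so $\operatorname{RHom}(T,Y'')=0$.

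If $Y\in\mathcal U_\varphi$, then $Y''\in\mathcal U_\varphi$. Let $a$ be a lower bound for $\varphi$. Applying Proposition 3.2 repeatedly gives $Y''\in\mathcal U_\varphi[i]\subseteq\mathsf D_{\ge a+i}$ for all $i\ge0$. So $Y''=0$, which proves $\mathcal U_\varphi=\langle T\rangle$.

If $\mathcal U_\varphi$ generates, it follows that $T$ generates. Then $Y''=0$ for every $Y\in T^{\perp_{>0}}$. Hence $T^{\perp_{>0}}=\mathcal U_\varphi$ and $T$ is silting. Lemma 2.3 identifies $\varphi_T$.

Finally, if $\varphi\le b$, then $R[b]\in\mathcal U_\varphi$. ∎

## 4. Proofs of Theorems A and B

**Proposition 4.1.** *For every Thomason function $\varphi$, the object $T_\varphi$ lies in $\mathcal P_\varphi$ and has all fibres nonzero.*

*Proof. One factor.* Let $\chi$ be the characteristic function of $X=\bigcup_{\mathbf x\in G}V(\mathbf x)$, and write $\Delta=\Delta_G$. By Lemma 2.1,
$$\mathcal U_\chi=\{M\in\mathsf D_{\ge0}:H_0(M)=(\mathbf x)H_0(M)\text{ for all }\mathbf x\in G\}.$$
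Every monomial $w$ satisfies $w=\sum_ix_i\,wt_{\mathbf x,i}$ in $H_0(\Delta)$. So $\Delta$ and $\Delta/R$ lie in $\mathcal U_\chi$.

Let $\Delta_l\subseteq\Delta$ be spanned by the monomials of length $\le l$ in degree $0$ and of length $<l$ in degree $1$. Then $\Delta_0=R$, and $\Delta_{l+1}/\Delta_l$ is a direct sum of complexes
$$Q_{\mathbf x}=\big(R\xrightarrow{\ (x_1,\dots,x_r)\ }R^r\big),\qquad\mathbf x\in G,$$
in degrees $1$ and $0$.

The complex $Q_{\mathbf x}$ is the quotient of $K(\mathbf x)^*[1]\in\mathcal S_\chi$ by its subcomplex $C$ of terms in negative degrees. So it is an extension of $C[1]$ by $K(\mathbf x)^*[1]$. Now $C[1]$ is a finite free complex in degrees $\le0$, so it lies in $\mathcal W_0\subseteq\mathcal W_\chi$. Thus $Q_{\mathbf x}\in\mathcal W_\chi$, and Eklof's lemma gives $\Delta,\Delta/R\in\mathcal W_\chi$.

It follows that $\Theta_G$ and $\Theta_G/R=(\Delta/R)^{\oplus2}$ both lie in $\mathcal P_\chi$. The triangle $R\to\Delta\to\Delta/R$ shows that every fibre of $\Theta_G$ is nonzero. If $\mathfrak p\notin X$, then $H_1((\Theta_G/R)\otimes k(\mathfrak p))=0$ by Lemma 2.3. Hence
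$$k(\mathfrak p)\to\Theta_G\otimes k(\mathfrak p)\text{ is injective on homology for }\mathfrak p\notin X.\tag{5}$$

*The product.* After shifting, we may assume $a=0$. Put $T^{(m)}=\Theta_{G_1}\otimes\dots\otimes\Theta_{G_m}$, with $T^{(0)}=R$. The characteristic functions of $X_1,\dots,X_m$ sum to $\min(\varphi,m)$. Lemma 2.2 therefore gives $T^{(m)}\in\mathcal P_{\min(\varphi,m)}$ and
$$T^{(m+1)}/T^{(m)}=T^{(m)}\otimes(\Theta_{G_{m+1}}/R)\in\mathcal W_{\min(\varphi,m+1)}\subseteq\mathcal W_\varphi.$$
By Eklof's lemma, $T_\varphi\in\mathcal W_\varphi$.

If $V(\mathbf x)\subseteq X_n$, then $K(\mathbf x)\otimes T^{(m)}\in\mathsf D_{\ge n}$ for all $m\ge n$. Passing to the colimit gives $T_\varphi\in\mathcal U_\varphi$.

By the Künneth formula, every $T^{(m)}\otimes k(\mathfrak p)$ is nonzero. By (5), the transition maps between these fibres are injective on homology once $m\ge\varphi(\mathfrak p)$. So $T_\varphi\otimes k(\mathfrak p)\ne0$. ∎

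**Proof of Theorem A.** Part (1) follows from Proposition 4.1 and Theorem 3.3.

For (2), Lemma 2.4 gives $T^{\perp_{>0}}=\mathcal U_{\varphi_T}$. This class contains $T$, so it generates. Theorem 3.3 then applies to $T_{\varphi_T}$.

For (3), the object $T\otimes T'$ lies in $\mathcal P_{\varphi_T+\varphi_{T'}}$ by Lemma 2.2. Its fibres are nonzero by the Künneth formula. It generates because
$$\operatorname{RHom}(T\otimes T',Y)\cong\operatorname{RHom}(T,\operatorname{RHom}(T',Y)).$$
Now apply Theorem 3.3.

The final assertion follows, since a bounded $T$ has bounded $\varphi_T$. ∎

**Proof of Theorem B.** Let $\varphi$ be the sum of the characteristic functions of $X_1,\dots,X_n$. By [HS, Cor. 3.10], admissibility says that $K(\mathbf x)^*\in\mathsf D_{\le-i}$ whenever $V(\mathbf x)\subseteq X_i$. Since $K(\mathbf x)\otimes R^+\cong(K(\mathbf x)^*)^+$, this is equivalent to $R^+\in\mathcal U_\varphi$.

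Let $\psi$ be a Thomason function with $0\le\psi\le\varphi$, and let $A\in\mathcal P_\psi$. Then $A\in\mathsf D_{\ge0}$. Also $A^+=\operatorname{RHom}(A,R^+)\in\mathsf D_{\ge0}$, because $R^+\in\mathcal U_\varphi\subseteq\mathcal U_\psi$. So $A$ is a module.

This applies to each $\Theta_{G_i}$ and to their tensor product $T_\varphi$. These silting complexes are therefore free resolutions of their zeroth homology modules, which are $M_i$ and $M_1\otimes_R\dots\otimes_RM_n$. The tilting class of the latter is $\mathcal U_\varphi\cap\operatorname{Mod}R$, and this equals $\mathcal T(X_\bullet)$ by [HS, Rem. 3.11].

Conversely, let $T$ be an $n$-tilting module. Then $0\le\varphi_T\le n$, and the injective module $R^+$ lies in $T^{\perp_{>0}}=\mathcal U_{\varphi_T}$. So the chain associated with $\varphi_T$ is admissible, and Theorem A(2) applies.

The last assertion follows from Theorem A(3), since in that case $T\otimes T'\cong T\otimes_RT'$. ∎

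## 5. Proof of Theorem C

Part (1) follows from Lemma 2.4 and Theorem 3.3, because $\operatorname{Add}T\subseteq\mathcal P_{\varphi_T}$ and $\mathcal U_{\varphi_T}$ generates.

For (2), we first descend the class $\mathcal W_\varphi$. The method, Mittag-Leffler conditions followed by Kaplansky's dévissage, is that of [RG]; compare [HST, BHM]. The obstacle in [BHM] was the descent of generation, which Theorem 3.3 supplies.

**Lemma 5.1.** *Let $R\to R'$ be faithfully flat, and let $\varphi'$ be the pullback of a Thomason function $\varphi$. Let $A$ be a bounded-below complex of free $R$-modules. If $A\otimes R'\in\mathcal W_{\varphi'}$, then $A\in\mathcal W_\varphi$.*

*Proof. Countable case.* Suppose $A$ has a countable basis. Then it is the union of a chain of finite free subcomplexes $C_i$. Fix $M\in\mathcal U_\varphi$, and let $E^j$ be the tower $(\operatorname{Hom}(C_i,M[j]))_i$. There are Milnor sequences
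$$0\to\lim\nolimits^1E^{j-1}\to\operatorname{Hom}(A,M[j])\to\lim E^j\to0.\tag{6}$$

By (1), the object $M'=(M\otimes R')^{(\mathbb N)}$ lies in $\mathcal U_{\varphi'}$. Hence $\operatorname{Hom}(A,M'[j])=0$ for $j\ge1$. The towers associated with $M'$ are $(E^j\otimes_RR')^{(\mathbb N)}$. So their $\lim^1$ vanishes for $j\ge0$, and their limit vanishes for $j\ge1$.

By Emmanouil's theorem [Em], a tower $E$ of abelian groups is Mittag-Leffler if and only if $\lim^1E^{(\mathbb N)}=0$. Thus $E^j\otimes_RR'$ is Mittag-Leffler for $j\ge0$. For $j\ge1$ it also has zero limit, so it is pro-zero.

Both properties are conditions on the images of the transition maps. They descend to $E^j$ by faithful flatness. Now (6) gives $\operatorname{Hom}(A,M[j])=0$ for $j\ge1$.

*General case.* Apply Lemma 3.1(1) over $R'$ and realize the sequence by iterated mapping cones. This gives a K-projective complex $Q=\bigcup Q_i$ in which each $Q_{i+1}/Q_i$ is a direct sum of complexes from $\mathcal S_{\varphi'}$. Call these summands *cells*. As a graded module, $Q$ is the direct sum of its cells, and each cell has finite rank.

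Since $A\otimes R'$ is a summand of $Q$ in $\mathsf D(R')$, there are chain maps
$$s\colon A\otimes_RR'\to Q,\qquad r\colon Q\to A\otimes_RR'$$
and a homotopy $h$ between $rs$ and the identity.

Let $\Omega$ be the disjoint union of a homogeneous basis of $A$ and the set of cells. Call a subset of $\Omega$ *closed* if it spans subcomplexes of $A$ and $Q$ that are respected by $r$, $s$ and $h$. Each of these maps, and each differential, sends a basis element or a cell into the span of finitely many others. So every element of $\Omega$ lies in a countable closed subset. Unions of closed subsets are closed.

Hence $\Omega$ is the union of a continuous well-ordered chain of closed subsets with countable successive differences. Let $\bar A$ and $\bar Q$ be corresponding successive quotients of $A$ and $Q$. Then $\bar A\otimes_RR'$ is a homotopy retract of $\bar Q$. The complex $\bar Q$ is filtered by sums of cells, so it lies in $\mathcal W_{\varphi'}$. The countable case gives $\bar A\in\mathcal W_\varphi$, and Eklof's lemma gives $A\in\mathcal W_\varphi$. ∎

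**Proof of C(2).** Ascent follows from Lemma 2.4(1) and flatness.

Suppose $T\otimes R'$ is bounded silting, with function $\varphi'$. The map $\operatorname{Spec}R'\to\operatorname{Spec}R$ is onto, and the fibres of $T\otimes R'$ are obtained from those of $T$ by field extension. So each $T\otimes k(\mathfrak p)$ is nonzero and concentrated in one degree $\varphi(\mathfrak p)$. The function $\varphi$ is bounded and its pullback is $\varphi'$.

We check that $\varphi$ is Thomason. Let $\varphi(\mathfrak p)\ge n$. By going-down, every prime containing $\mathfrak pR'$ contains a prime lying over $\mathfrak p$. Hence $V(\mathfrak pR')\subseteq\{\varphi'\ge n\}$. By (F3), there is a finite sequence $\mathbf x$ in $\mathfrak p$ with $V(\mathbf xR')\subseteq\{\varphi'\ge n\}$. Surjectivity gives $\mathfrak p\in V(\mathbf x)\subseteq\{\varphi\ge n\}$, as required.

By (1) and faithful flatness, $T\in\mathcal U_\varphi$. In particular $T$ has a bounded-below free resolution, and Lemma 5.1 gives $T\in\mathcal W_\varphi$. By Theorem 3.3, $T$ is silting and equivalent to $T_\varphi$. Thus $T\in\operatorname{Add}T_\varphi$, so $T$ is bounded.

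If $T\otimes R'$ is an $n$-tilting module, then $T$ is a module and $0\le\varphi\le n$. Hence $\operatorname{pd}T\le n$. ∎

## 6. Proof of Theorem D

**Lemma 6.1.** *Let $T$ be any silting object and put $\mathcal U=T^{\perp_{>0}}$.*

1. *$T$ is homologically bounded below.*
2. *A complex $M$ lies in $\mathcal U$ if and only if $M_\mathfrak m\in\mathcal U$ for all maximal ideals $\mathfrak m$.*

*Proof.* (1) Otherwise choose $n_i\to\infty$ with $H_{-n_i}(T)\ne0$. Let $Y$ be the cone of $\bigoplus T[n_i]\to\prod T[n_i]$. Then $H_0(Y)\ne0$.

Omitting finitely many indices does not change $Y$. Since $\mathcal U$ is closed under products, coproducts and cones, $Y\in\mathcal U[m]$ for every $m$. So $\operatorname{RHom}(T,Y)=0$, contradicting generation.

(2) The "only if" part holds in any preaisle. For the converse we use Šaroch's theorem [Ša, Thm. 6.1]: over any ring, if the right-hand class of a cotorsion pair is closed under direct limits, then it is definable. In particular it is closed under pure submodules.

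Let $\Lambda$ be the unital $R$-algebra generated by an element $d$ and orthogonal idempotents $e_n$ for $n\in\mathbb Z$, subject to $d^2=0$ and $de_n=e_{n-1}d$. For a left $\Lambda$-module $L$, put $cL=\bigoplus e_nL\subseteq L$. Complexes of $R$-modules are the $\Lambda$-modules with $cL=L$. The functor $c$ is exact, preserves direct limits, and is right adjoint to the exact inclusion of complexes.

Let $P$ be a K-projective complex of projectives representing $\bigoplus_{i\ge0}T[-i]$. Then
$$\operatorname{Ext}^1_\Lambda(P,L)\cong\operatorname{Ext}^1_{\operatorname{Ch}(R)}(P,cL)\cong\prod_{i\ge1}\operatorname{Hom}_{\mathsf D}(T,cL[i]).$$
So $\mathcal B=\{L:cL\in\mathcal U\}$ is the right-hand class of a cotorsion pair. It is closed under direct limits because $\mathcal U$ is a preaisle. Hence it is closed under products and pure submodules.

The map $M\to\prod_\mathfrak mM_\mathfrak m$ is a pure monomorphism of $\Lambda$-modules. Indeed, for every right $\Lambda$-module $L$, the composite
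$$L\otimes_\Lambda M\to L\otimes_\Lambda\prod M_\mathfrak m\to\prod(L\otimes_\Lambda M)_\mathfrak m$$
is injective. So if all $M_\mathfrak m$ lie in $\mathcal B$, then so does $M$. ∎

**Proof of D(1).** Necessity follows from Lemmas 2.4(3) and 2.3.

Conversely, suppose every $T_\mathfrak p$ has finite projective dimension. Put $\varphi=\varphi_T$ and $\mathcal U=T^{\perp_{>0}}$. By Lemmas 6.1(1) and 2.4, each $T_\mathfrak p$ is bounded silting over $R_\mathfrak p$, and the restriction of $\varphi$ to $\operatorname{Spec}R_\mathfrak p$ is Thomason. In particular $\varphi$ is order-preserving.

We show that $\varphi$ is Thomason. Fix $n$, and put $Z=\{\varphi<n\}$ and $B=\prod_{\mathfrak q\in Z}k(\mathfrak q)$. Then $B[n-1]\in\mathcal U$. So the class of the silting object $T\otimes B$ contains $L[n-1]$ for every $B$-module $L$. Applying this to residue fields shows that $\operatorname{Spec}B$ maps into $Z$.

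If $\varphi(\mathfrak p)\ge n$, then $V(\mathfrak p)\cap Z=\emptyset$, so $\mathfrak pB=B$. Choose a finite sequence $\mathbf x$ in $\mathfrak p$ with $\mathbf xB=B$. Then $\mathfrak p\in V(\mathbf x)\subseteq\{\varphi\ge n\}$, as required.

By Lemma 2.4 and (1), the classes $\mathcal U$ and $\mathcal U_\varphi$ contain the same $R_\mathfrak m$-complexes for every $\mathfrak m$. Membership in $\mathcal U_\varphi$ is local by definition, and membership in $\mathcal U$ is local by Lemma 6.1(2). Hence $\mathcal U=\mathcal U_\varphi$, and $T$ is of finite type. ∎

**Proof of D(2).** By D(1) and Lemma 2.4(1), we may assume that $(R,\mathfrak m)$ is local noetherian. We must show that $\operatorname{pd}T<\infty$. Put $b=\varphi_T(\mathfrak m)$.

For $\mathfrak p\ne\mathfrak m$, choose a discrete valuation ring $O\subseteq k(\mathfrak p)$ dominating $R/\mathfrak p$. Each of the two fibres of $T\otimes O$ is concentrated in one degree. So for all but finitely many $i$, a uniformizer acts bijectively on $H_i(T\otimes O)$, and
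$$H_i(T\otimes O)\cong H_i(T\otimes k(\mathfrak p))=0.$$
Thus $T\otimes O$ is a bounded silting object. Its function is order-preserving, so $\varphi_T(\mathfrak p)\le b$.

We claim that $T\otimes R/\mathfrak p\in\mathsf D_{\le b}$ for all $\mathfrak p$. Otherwise, let $\mathfrak p$ be maximal among the counterexamples. For $r\notin\mathfrak p$, the module $R/(\mathfrak p,r)$ has a finite filtration by modules $R/\mathfrak q$ with $\mathfrak q\supsetneq\mathfrak p$. So $T\otimes R/(\mathfrak p,r)\in\mathsf D_{\le b}$. Hence every such $r$ acts bijectively on $H_i(T\otimes R/\mathfrak p)$ for $i>b$. This module therefore equals $H_i(T\otimes k(\mathfrak p))=0$, a contradiction.

By filtrations and direct limits, $T\otimes L\in\mathsf D_{\le b}$ for every module $L$. Together with Lemma 6.1(1), this shows that $T$ is isomorphic to a bounded complex of flat modules. Flat modules over a noetherian ring of finite Krull dimension have finite projective dimension, by a theorem of Jensen and Raynaud–Gruson [RG]. ∎

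**Proof of D(3).** By Proposition 4.1 and Theorem 3.3, it suffices to show that $\mathcal U_\varphi$ generates. Put $\Pi=\prod_\mathfrak mR_\mathfrak m$, the product over all maximal ideals. Suppose $\operatorname{RHom}(M,Y)=0$ for all $M\in\mathcal U_\varphi$.

*Step 1: $\operatorname{RHom}(\Pi,Y)=0$.* This step holds over any commutative ring. Let $e_{\mathbf x}\in\Pi$ be the idempotent supported on the maximal ideals in $V(\mathbf x)$. The sequence $\mathbf x$ generates the unit ideal of $(1-e_{\mathbf x})\Pi$.

Suppose $\operatorname{RHom}(e_{\mathbf x}\Pi,Y)\ne0$, and fix $n$. Let $J$ be the directed union of the ideals $e_{\mathbf x}e_{\mathbf y}\Pi$ with $V(\mathbf y)\subseteq X_n$. Every such $\mathbf y$ generates the unit ideal of the ring $e_{\mathbf x}\Pi/J$. Hence $(e_{\mathbf x}\Pi/J)[n]\in\mathcal U_\varphi$. It follows that $\operatorname{RHom}(J,Y)\ne0$. So $\operatorname{RHom}(e_{\mathbf x}e_{\mathbf y}\Pi,Y)\ne0$ for some $\mathbf y$ with $V(\mathbf y)\subseteq X_n$.

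If $\operatorname{RHom}(\Pi,Y)\ne0$, start with the empty sequence and repeat this for $n=1,2,\dots$. We obtain sequences $\mathbf y_n$ with $V(\mathbf y_n)\subseteq X_n$ and $V(\mathbf y_1,\dots,\mathbf y_n)\neq\emptyset$ for all $n$. By quasi-compactness, some prime lies in every $X_n$. This is impossible because $\varphi$ is integer-valued.

*Step 2: $\Pi$ generates.* The localizing subcategory generated by $\Pi$ contains every $\Pi$-module, by free resolutions over $\Pi$. In particular it contains all residue fields of $R$. For noetherian $R$ these generate $\mathsf D$ [Ne].

For the other case we argue as in [BHM]. The map $R\to\Pi$ is pure, so every pure-injective module $L$ is a summand of the $\Pi$-module $\Pi\otimes_RL$. If $|R|\le\aleph_d$, then $R$ has pure global dimension at most $d+1$ [GJ]. So $R$ has a finite resolution by pure-injective modules, and it lies in the localizing subcategory generated by $\Pi$.

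Steps 1 and 2 give $Y=0$. ∎

Over a noetherian ring, the Thomason functions are exactly the order-preserving functions. The last assertion of Theorem D therefore follows from D(2), D(3) and Theorem A(2).
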